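# Sharp moduli of continuity for affine invariant maps of log-concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schütt and Werner proved that the floating, John and Löwner functions, the centroid and the Santaló point of a log-concave function on $\mathbb R^n$ depend continuously on the function in $L^1$. We determine the rates. For $n\ge2$, the worst effect of a perturbation of size $\varepsilon$ has order exactly $\varepsilon^{1/(n+3)}$ for the John function, $1/\log(1/\varepsilon)$ for the Santaló point, and $1/\sqrt{\log(1/\varepsilon)}$ for the Löwner function. The floating function is Hölder continuous with optimal exponent $1/(n+1)$, uniformly as the floating parameter tends to zero.

## 1. Introduction

### Definitions

Let $LC$ be the set of upper semicontinuous log-concave functions $f=e^{-\psi}$ on $\mathbb R^n$ with $0<\int f<\infty$. We write $B$ for the Euclidean unit ball, $|\cdot|$ for both Euclidean norm and volume, and $\psi^*$ for the Legendre transform. The following objects are studied in [1].

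**Points.** The *centroid* is $b(f)=\int xf/\int f$. The *Santaló point* $s(f)$ is the unique minimizer of $z\mapsto\int e^{\langle z,y\rangle-\psi^*(y)}dy$.

**John and Löwner functions.** A *triple* $(T,a,t)$ consists of a symmetric positive definite matrix, a vector and a real number. Its *cost* is $t-\log\det T$. It is *J-feasible* if $\psi\le t$ on $a+TB$. It is *L-feasible* if $|Tx-a|-t\le\psi(x)$ for all $x$. Each problem has a unique feasible triple of least cost [2, 3]. The respective optimal triples define the John and Löwner functions and their centres:
$$Jf=e^{-t}\mathbf 1_{a+TB},\quad j(f)=a;\qquad Lf(x)=e^{t-|Tx-a|},\quad l(f)=T^{-1}a.$$

**Floating function** [4]. For a closed convex set $X\subset\mathbb R^{n+1}$ and $v\geq0$, let $X_v$ be the intersection of all closed half-spaces $H$ with $|X\setminus H|\le v$. For $\delta\ge0$, put $F_\delta f=e^{-\psi_\delta}$, where $\operatorname{epi}\psi_\delta=(\operatorname{epi}\psi)_{\delta\|f\|_1}$.

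### Previous results

The main results of [1] (Theorems 1–3 and Proposition 1) state that these maps commute with affine changes of variable and are continuous in $L^1$. They give no rate.

Related work includes the following.

- Ivanov and Naszódi [5, Lemma 6.2] proved a stability estimate for almost maximal $s$-ellipsoids under a fixed function. The John half of Lemma 3 below is an analogue of it.
- Other functional Löwner ellipsoids, and contact conditions for the John and Löwner problems, are developed in [6, 7].
- Cordero-Erausquin, Fradelizi and Langharst [8, §2.4] proved qualitative continuity results for Santaló-type points.
- Meckes and Meckes [9] bounded the Wasserstein distance of isotropic log-concave measures by $C_n\varepsilon\log(1/\varepsilon)$, where $\varepsilon$ is their (small) bounded-Lipschitz distance. Their truncation argument gives the upper bound in part (v) below. That part is included for comparison and is not claimed as new.

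I know of no earlier rates in the $L^1$ distance for $F_\delta$, $J$, $L$ or $s$ on $LC$.

### The new result

Put $|x|_f=|\operatorname{Cov}(f)^{-1/2}x|$, where $\operatorname{Cov}(f)$ is the covariance matrix of the density $f/\|f\|_1$. For an operator $P$ and a point map $p$, define
$$\omega_P(\varepsilon)=\sup\frac{\|Pf-Pg\|_1}{\|f\|_1},\qquad \omega_p(\varepsilon)=\sup|p(f)-p(g)|_f .$$
Both suprema run over all $f,g\in LC$ with $\max f=1$ and $\|f-g\|_1\le\varepsilon\|f\|_1$.

The quantities under the suprema are affine invariant. The normalization $\max f=1$ loses nothing. Indeed, for $\alpha>0$ we have $J(\alpha f)=\alpha Jf$, $L(\alpha f)=\alpha Lf$ and $F_\delta(\alpha f)=\alpha F_{\alpha\delta}f$, and the points are unchanged.

**Theorem.** *Let $n\ge2$. The following hold for all sufficiently small $\varepsilon>0$. The constants implicit in $\asymp$ depend only on $n$.*

*(i) For every $\delta_0>0$ and every fixed $\delta>0$,*
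$$\sup_{0\le\delta'\le\delta_0}\omega_{F_{\delta'}}(\varepsilon)\le C(n,\delta_0)\,\varepsilon^{1/(n+1)},\qquad 
\omega_{F_\delta}(\varepsilon)\ge c(n,\delta)\,\frac{\varepsilon^{1/(n+1)}}{\log^{n+2}(1/\varepsilon)} .$$

*(ii) $\omega_J(\varepsilon)\asymp\omega_j(\varepsilon)\asymp\varepsilon^{1/(n+3)}$.*

*(iii) $\omega_L(\varepsilon)\asymp\omega_l(\varepsilon)\asymp 1/\sqrt{\log(1/\varepsilon)}$.*

*(iv) $\omega_s(\varepsilon)\asymp1/\log(1/\varepsilon)$.*

*(v) $\omega_b(\varepsilon)\asymp\varepsilon\log(1/\varepsilon)$.*

*All the upper bounds also hold for $n=1$.*

The upper bounds imply the continuity statements of [1], and their proofs do not use those statements. The lower bounds show that the Löwner function and the Santaló point satisfy no Hölder estimate. In (i) the Hölder exponent is attained and optimal, but a logarithmic gap remains between the two bounds.

## 2. Normalization and a comparison of epigraphs

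Throughout, $f=e^{-\psi}$ and $g=e^{-\phi}$. For a point $(x,z)\in\mathbb R^n\times\mathbb R$ we call $z$ its *height*. With $d\mu=e^{-z}dx\,dz$,
$$\|f-g\|_1=\mu(\operatorname{epi}\psi\,\triangle\operatorname{epi}\phi).$$

For $M\ge1$, call $\psi$ *$M$-regular* if
$$\psi\le M\ \text{ on }M^{-1}B,\qquad \psi(x)\ge |x|/M-M\ \text{ on }\mathbb R^n .$$
The Legendre transform exchanges these two conditions. Hence $\psi$ is $M$-regular if and only if $\psi^*$ is.

**Lemma 1.**

*(a) If $\phi$ is convex, $\phi\le M$ on $M^{-1}B$ and $\int e^{-\phi}\le M$, then $\phi$ is $M'(n,M)$-regular.*

*(b) If $\max f=1$, then $\psi$ is $M(n)$-regular after an affine change of variable.*

*(c) If $\psi$ is $M$-regular and $\|f-g\|_1\le\varepsilon_0(n,M)$, then $\phi$ is $M'(n,M)$-regular.*

*Proof.* (a) For each $x$ we have $\phi\le(M+\phi(x))/2$ on $x/2+(2M)^{-1}B$. The integral bound therefore gives $\phi\ge-C$.

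If $\phi(x)\le M+1$, then $\operatorname{conv}(\{x\}\cup M^{-1}B)$ lies in $\{\phi\le M+1\}$, which has volume at most $Me^{M+1}$. So $|x|<r$ for some $r=r(n,M)$. By convexity, $\phi(x)\ge\phi(0)+|x|/r$ for $|x|\ge r$. This proves (a).

(b) By John's theorem we may assume that the convex body $K=\{\psi\le1\}$ satisfies $B\subset K\subset nB$. If $\psi(x_0)=0$, then $\{\psi\le t\}\subset x_0+t(K-x_0)$ for $t\ge1$. Hence $\int f\le C(n)$, and (a) applies.

(c) The convex set $\{\phi\le M+1\}$ omits at most $C\varepsilon_0$ of the volume of $M^{-1}B$. If it omitted a point of $(2M)^{-1}B$, it would omit a half-ball of radius $1/(2M)$ inside $M^{-1}B$. So it contains $(2M)^{-1}B$ when $\varepsilon_0$ is small, and (a) applies. ∎

For an $M$-regular $\psi$ we have $\|f\|_1\asymp1$ and $|\cdot|_f\asymp|\cdot|$. Replacing $\varepsilon$ by $C\varepsilon$ changes each rate in the theorem by a bounded factor. It therefore suffices to prove the upper bounds under the following assumption, which is symmetric in $f$ and $g$:
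$$\psi,\phi\text{ are $M$-regular},\qquad \|f-g\|_1\le\varepsilon=e^{-R},\qquad R\text{ is large}.\tag{1}$$
We assume (1) until the end of Section 5. Constants $c,C>0$ may depend on $n$ and $M$, and in Section 5 also on $\delta_0$.

Put $m=M+1$, $o=(0,m)$ and $\lambda(z)=4(z+m)/R$. For $p=(x,z)$ with $z\ge-M$, define
$$\Theta p=\frac{p+\lambda(z)\,o}{1+\lambda(z)} .$$

**Lemma 2.** *Every affine function $\ell\le\psi$ satisfies*
$$\ell\le\phi+\lambda(-\ell(0))\,(\phi+m).\tag{2}$$
*Moreover, $\Theta(\operatorname{epi}\psi^*)\subset\operatorname{epi}\psi^*\cap\operatorname{epi}\phi^*$.*

*Proof.* Let $p=(x,z)\in\operatorname{epi}\phi$. This epigraph contains the ball of radius $1/M$ about $o$, and $\lambda(z)\ge4/R$. By convexity it contains the ball of radius $1/(MR)$ about $\Theta p$. The height of $\Theta p$ is at most $m+R/4$.

If $\Theta p\notin\operatorname{epi}\psi$, then half of this ball lies outside $\operatorname{epi}\psi$. This gives $e^{-R}\ge cR^{-n-1}e^{-R/4}$, which is false for large $R$. Thus $\Theta p\in\operatorname{epi}\psi\subset\operatorname{epi}\ell$, that is,
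$$z-\ell(x)+\lambda(z)(m-\ell(0))\ge0 .$$
Since $\lambda(z)(m-\ell(0))=\lambda(-\ell(0))(z+m)$, this is (2).

For $(y,t)\in\operatorname{epi}\psi^*$, apply (2) to $\ell=\langle y,\cdot\rangle-t$ and divide by $1+\lambda(t)$. The result says that $\Theta(y,t)\in\operatorname{epi}\phi^*$. Also $\Theta(y,t)\in\operatorname{epi}\psi^*$ by convexity, because $o\in\operatorname{epi}\psi^*$. ∎

## 3. Upper bounds for the centroid and the Santaló point

For every $\rho>0$,
$$\int|x|\,|f-g|\le\rho\varepsilon+Ce^{-\rho/(2M)}.$$
Taking $\rho=2MR$ gives $|b(f)-b(g)|\le C\varepsilon R$.

For the Santaló point, we first show that we may assume $s(f)=0$. The Legendre transform of $\psi(s(f)+\cdot)$ is $\chi=\psi^*-\langle s(f),\cdot\rangle$, and
$$e^{-M}\int_{M^{-1}B}e^{\langle s(f),y\rangle}dy\le\int e^{-\chi}\le\int e^{-\psi^*}\le C .$$
So $|s(f)|\le C$, and $\chi$ is $C$-regular by Lemma 1(a). By duality and Lemma 1(c), assumption (1) survives translation by $s(f)$, with a larger $M$.

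The map $\Theta$ is injective. Its Jacobian at $(y,t)$ is $(1+8m/R)(1+\lambda(t))^{-n-2}$. Let $W(y,t)=e^{|y|/(2M)-t}$. Since $\log W$ is Lipschitz and $|\Theta p-p|\le\lambda(t)|p-o|$, we have
$$W(\Theta p)\det D\Theta(p)\ge W(p)\left(1-C(1+|p|)^2/R\right).$$
Lemma 2 and a change of variables now give
$$\int_{\operatorname{epi}\psi^*\setminus\operatorname{epi}\phi^*}W\le\frac CR\int_{\operatorname{epi}\psi^*}(1+|p|)^2W\le\frac CR .$$
The same holds with $\psi$ and $\phi$ exchanged. Hence
$$\int e^{|y|/(2M)}\,\big|e^{-\psi^*}-e^{-\phi^*}\big|\,dy\le C/R .$$

As $s(f)=0$, we have $\int ye^{-\psi^*}dy=0$, and so $|\int ye^{-\phi^*}dy|\le C/R$. For $z=s(g)$, minimality gives
$$0\ge\int(e^{\langle z,y\rangle}-1)e^{-\phi^*}dy\ge-\frac{C|z|}R+e^{-M}\int_{M^{-1}B}\big(e^{\langle z,y\rangle}-1-\langle z,y\rangle\big)dy .$$
The last integral equals $\int_{M^{-1}B}(\cosh\langle z,y\rangle-1)\,dy\ge c|z|^2$. Therefore $|s(g)-s(f)|\le C/R$.

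## 4. Upper bounds for the John and Löwner functions

**Lemma 3.** *Let $\phi$ be $M$-regular, and consider either the John or the Löwner problem. Every feasible triple whose cost is within $1$ of the minimum satisfies*
$$\|T\|+\|T^{-1}\|+|a|+|t|\le C.\tag{3}$$
*For $0<\eta\le1$, any two feasible triples with cost within $\eta$ of the minimum are at distance at most $C\sqrt\eta$.*

*Proof.* The triple $(I/M,0,M)$ is feasible in both problems, so the minimal cost $\Lambda$ is at most $C$. In both problems, feasibility and regularity give $\|T\|+|a|\le C(t+M)$. So $t>-M$, and the cost is at least $t-n\log(C(t+M))$. This bounds $t$, hence $\|T\|$ and $|a|$, and finally $1/\det T$. Thus (3) holds.

For the second claim we may assume that $\eta$ is small. Write the two triples as $(T\pm T',a\pm a',t\pm t')$. The feasible set is convex, so $(T,a,t)$ is feasible, with cost in $[\Lambda,\Lambda+\eta]$. Strong concavity of $\log\det$ on bounded sets of positive definite matrices gives $\|T'\|\le C\sqrt\eta$. Comparing the two costs gives $|t'|\le C\sqrt\eta$. It remains to bound $a'$.

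*The John problem.* Put $T_*=(1-C\sqrt\eta)T$ with $C$ large, and $w=T_*^{-1}a'$. The convex set $\{\phi\le t+|t'|\}$ contains $a+T_*([-w,w]+B)$. Comparing support functions shows that $[-w,w]+B$ contains an ellipsoid with semiaxes $1+|w|,1,\dots,1$. Hence
$$\Lambda\le\Lambda+C\sqrt\eta-\log(1+|w|),$$
and $|a'|\le C\sqrt\eta$.

*The Löwner problem.* For $x$ with $\phi(x)<\infty$, put $\zeta=\phi(x)+t$, $y=Tx-a$ and $y'=T'x-a'$. Feasibility says that $\zeta\pm t'\ge|y\pm y'|$. Thus $\zeta\ge0$ and $\zeta^2+t'^2\ge|y|^2+|y'|^2$.

We also have $|y'|^2\ge\frac12|a'|^2-|T'x|^2$ and $|x|\le C(1+|y|)$. Therefore
$$\zeta^2\ge(1-C_1\eta)|y|^2+\tfrac12|a'|^2-C_1\eta .$$
If $\frac12|a'|^2\le C_1\eta$, we are done. Otherwise put $\beta=(\frac12|a'|^2-C_1\eta)^{1/2}$. Cauchy–Schwarz with the unit vector $(\sqrt{1-\eta},\sqrt\eta)$ yields
$$\zeta\ge k|y|+\beta\sqrt\eta,\qquad k=\sqrt{(1-\eta)(1-C_1\eta)} .$$
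So $(kT,ka,t-\beta\sqrt\eta)$ is feasible, with cost at most $\Lambda+C\eta-\beta\sqrt\eta$. Hence $\beta\le C\sqrt\eta$, and $|a'|\le C\sqrt\eta$. ∎

We next show that the optimal triple $(T,a,t)$ for $\psi$ lies within $C\eta$ of a feasible triple for $\phi$, where
$$\eta=C_2\,\varepsilon^{2/(n+3)}\ \text{ for John},\qquad \eta=1/R\ \text{ for Löwner}.$$

*John.* Suppose that $\phi>t+\eta$ at a point of $a+(1-\eta)TB$. By separation, $\phi>t+\eta$ on a half-space containing that point. This half-space meets $a+TB$ in a set of volume at least $c\eta^{(n+1)/2}$, on which $f-g\ge c\eta$. So $\varepsilon\ge c\eta^{(n+3)/2}$, which is false if $C_2$ is large. Hence $((1-\eta)T,a,t+\eta)$ is feasible for $\phi$.

*Löwner.* Apply (2) to $\ell(x)=\langle u,Tx-a\rangle-t$ for every $u\in B$. By (3),
$$|Tx-a|-t\le\phi(x)+\nu(\phi(x)+m),\qquad \nu=C/R .$$
Hence $(1+\nu)^{-1}(T,a,t+\nu m)$ is feasible for $\phi$.

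The same statements hold with $\psi$ and $\phi$ exchanged, so the two minimal costs differ by at most $C\eta$. The triple just constructed therefore has cost within $C\eta$ of the minimum for $\phi$. By Lemma 3, the optimal triples for $\psi$ and $\phi$ differ by at most $C\sqrt\eta$.

On the set (3), the maps sending a triple to $a$, to $T^{-1}a$, to $e^{-t}\mathbf 1_{a+TB}\in L^1$ and to $e^{t-|Tx-a|}\in L^1$ are all Lipschitz. This proves the upper bounds in (ii) and (iii).

## 5. The upper bound for the floating function

Since $F_0f=f$, we assume $0<\delta\le\delta_0$. Put
$$X=\operatorname{epi}(\psi+M),\quad Y=\operatorname{epi}(\phi+M),\quad v=\delta\|f\|_1,\quad v'=\delta\|g\|_1 .$$
Then $\mu(X\triangle Y)\le\varepsilon$ and
$$M^{-1}B\times[2M,\infty)\subset X,\,Y\subset\{(x,z):|x|\le Mz\}.\tag{4}$$
By symmetry it suffices to prove that $\mu(X_v\setminus Y_{v'})\le C\varepsilon^{1/(n+1)}$.

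Following Bárány and Larman [10], define
$$D_X(p)=\inf\{|X\cap H|: H\text{ is a closed half-space containing }p\}.$$
A cap of $X$ with finite positive volume is bounded, and then so are all parallel caps. Their volume varies continuously, and strictly monotonically while the hyperplane meets $\operatorname{int}X$. Hence $X_v\subset X$, and
$$p\in X_v\iff D_X(p)\ge v\qquad(p\in\operatorname{int}X).\tag{5}$$

Let $X^h$ be the part of $X$ at heights at most $h$. The next lemma says that $D_X$ at height $z$ is determined by the part of $X$ below height $(n+1)z$. It also controls the error caused by cutting slightly lower.

**Lemma 4.** *Let $n\ge2$, $p=(x,z)\in\operatorname{int}X$ and $h>0$. Put $\sigma=\sigma(z,h)=\big((n+1)z/h-1\big)_+$. Then*
$$D_{X^h}(p)\ge\big(1-(8\sigma)^n\big)D_X(p).$$

*Proof.* We may assume $\sigma\le1/8$. Then $z\le3h/8$, so $p$ is interior to the convex body $X^h$. Let $\Pi$ be a hyperplane through $p$ that bounds a cap of $X^h$ of least volume.

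By Dupin's classical observation, $p$ is the centroid of $X^h\cap\Pi$. Indeed, the derivatives of the cap volume under rotations about $p$ are the first moments of this section about $p$.

*Step 1: little of $X\cap\Pi$ lies above height $h$.* Fix $h'>h$. Let $G(t)$ be the fraction of the $n$-dimensional volume of $X^{h'}\cap\Pi$ at heights at least $t$. Write $G(h)=\rho^n$, where $0\le\rho<1$.

Suppose $\rho>0$. We have $G(0)=1$, and $G^{1/n}$ is concave on $[0,h]$ by the Brunn–Minkowski inequality. So $G(t)\ge(1-(1-\rho)t/h)^n$ there. The centroid property gives
$$z=\frac{\int_0^h(G(t)-\rho^n)\,dt}{1-\rho^n}\ge\frac h{n+1}\sum_{i=0}^n\frac{\rho^i-\rho^n}{1-\rho^n}\ge\frac h{n+1}\Big(1+\frac\rho2\Big).$$
In the last step we kept the terms $i=0,1$ and used $1-\rho^n\le2(1-\rho^{n-1})$, which holds for $n\ge2$.

Thus $\rho\le2\sigma$ in every case. Letting $h'\to\infty$, we see that $X\cap\Pi$ has finite volume, and that a fraction at most $(2\sigma)^n\le1/16$ of it lies above height $h$. In particular $\Pi$ is not vertical, so it is the graph of an affine function $\ell$.

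*Step 2: the minimal cap lies below $\Pi$.* Put
$$\chi=\psi+M\ge0,\quad S=\{\chi\le\ell\},\quad S'=S\cap\{\ell>h\},\quad S''=S\setminus S' .$$
Then $|S'|\le(2\sigma)^n|S|$, and the mean of $\ell$ on $S''$ is $z$.

The part of $X^h$ above $\Pi$ has volume at least $(h-z)|S''|\ge\frac58h|S''|$. The part below $\Pi$ has volume at most $z|S''|+h|S'|\le(\frac38+\frac1{15})h|S''|$. So the lower part is the minimal cap.

*Step 3: comparison with the full cap.* Let $U=\int_S(\ell-\chi)$, so that $U\ge D_X(p)$. The function $\ell-\chi$ is concave and nonnegative on $S$. Comparison with a cone gives $\max_S(\ell-\chi)\le(n+1)U/|S|$. Therefore
$$D_{X^h}(p)\ge\int_{S''}(\ell-\chi)\ge\big(1-(n+1)(2\sigma)^n\big)U\ge\big(1-(8\sigma)^n\big)D_X(p).\qquad∎$$

We now prove the upper bound in (i), first for $n\ge2$.

**Reduction to a thin shell.** Put $\gamma=\varepsilon/v'$ and
$$\kappa(z)=\min\Big\{1,\ \inf_{h>0}\big(\sigma(z,h)^n+\gamma e^h\big)\Big\}.$$
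This function is nondecreasing. Let $p=(x,z)\in X_v\setminus Y_{v'}$ be interior to both $X$ and $Y$. The other points of $X_v\setminus Y_{v'}$ have total $\mu$-measure at most $\varepsilon$.

For every $h>0$ we have $|X^h\setminus Y|\le e^h\varepsilon$. So (5) and Lemma 4 give
$$v'>D_Y(p)\ge D_{X^h}(p)-e^h\varepsilon\ge v-(8\sigma)^nv-e^h\varepsilon .$$
Also $|v-v'|\le\delta_0\varepsilon$ and $v\le2v'$. Thus $0<v'-D_Y(p)\le C\kappa(z)v'$. With $w=D_Y^{1/(n+1)}$ and $r=(v')^{1/(n+1)}$, this implies
$$r-C\kappa(z)r\le w(p)<r.\tag{6}$$

**The volume of the shell.** The function $w$ is concave on $\operatorname{int}Y$. Indeed, for each normal direction with bounded caps, the $(n+1)$-st root of the cap volume is concave in $p$ by Brunn–Minkowski, and $w$ is the infimum of these functions. Also, $w$ is nondecreasing in the height, because $Y$ contains its upward translates.

Let $\Omega\subset\operatorname{int}Y$ be bounded and convex, and suppose that $q\in\Omega$ satisfies $w(q)\ge2r$. For $\tau>0$, the homothety with centre $q$ and ratio $1-\tau/(w(q)-r+\tau)$ maps $\Omega\cap\{w\ge r-\tau\}$ into $\Omega\cap\{w\ge r\}$. Hence
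$$|\Omega\cap\{r-\tau\le w<r\}|\le2(n+1)\,\tau\,|\Omega|/w(q).\tag{7}$$

Let $V(k)=|Y^k|$. By (4), $c(k-2M)\le V(k)\le Ck^{n+1}$. Since $r\le C$, there is an integer $k_0\ge4M+2$, depending only on $n,M,\delta_0$, with $V(k_0-1)\ge e(2r)^{n+1}$. Put
$$\Omega_{k_0}=\operatorname{int}Y^{k_0},\qquad \Omega_k=\operatorname{int}Y\cap\{k-1<z<k\}\quad(k>k_0).$$
Let $q_k\in\Omega_k$ be the centroid of $Y^{k-1}$, raised vertically to height $k-\frac12$.

Grünbaum's inequality [11] says that a half-space containing the centroid of a convex body contains at least $1/e$ of its volume. Thus $w(q_k)^{n+1}\ge V(k-1)/e\ge(2r)^{n+1}$.

The homothety with centre $(0,2M)$ and ratio $1-1/(k-2M)$ maps $Y^k$ into $Y^{k-1}$. So $|\Omega_k|\le CV(k-1)/k$ for $k>k_0$, and
$$|\Omega_k|/w(q_k)\le CV(k-1)^{n/(n+1)}/k\le Ck^{n-1}.$$
The final bound also holds for $k=k_0$ after increasing $C$. Now (6) and (7) yield
$$\mu(X_v\setminus Y_{v'})\le\varepsilon+Cr\,\Sigma,\qquad \Sigma=\sum_{k\ge1}\kappa(k)k^{n-1}e^{-k}.\tag{8}$$

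**Summation.** Since $r\gamma^{1/(n+1)}=\varepsilon^{1/(n+1)}$, it remains to show that $\Sigma\le C\gamma^{1/(n+1)}$. This is clear if $\gamma\ge1/e$.

Otherwise, let $h_0>1$ solve $\gamma e^{h_0}=h_0^{-n}$, and put $Z=h_0/(n+1)$. In the definition of $\kappa(k)$, choose $h=(n+1)k$ if $k\le Z$, and $h=h_0$ if $k>Z$. This gives
$$\kappa(k)\le h_0^{-n}e^{(n+1)(k-Z)}\quad(k\le Z),\qquad \kappa(k)\le Ch_0^{-n}(1+k-Z)^n\quad(k>Z).$$
Consequently
$$\Sigma\le Ch_0^{-n}h_0^{n-1}e^{-Z}=Ch_0^{-1}(\gamma h_0^n)^{1/(n+1)}\le C\gamma^{1/(n+1)} .$$

**The case $n=1$.** Let $h>2z$. The chord $X^h\cap\Pi$ in the proof of Lemma 4 has midpoint $p$, so its heights are at most $2z$. It therefore equals $X\cap\Pi$ and is not vertical. The part of $X^h$ below it has area at most $z|S|$, and the part above it has area at least $(h-z)|S|$. Hence $D_{X^h}(p)=D_X(p)$.

So (8) holds with $\kappa(z)=\min(1,\gamma e^{2z})$, for which $\Sigma\le C\sqrt\gamma$. This completes the proof of all the upper bounds.

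## 6. Lower bounds

In this section constants depend only on $n$, and in §6.2 also on $\delta$. All the functions constructed have maximum $1$ and are $M(n)$-regular. So we may use Euclidean distances and unnormalized $L^1$ distances.

### 6.1. The centroid and the Santaló point

Let $f(x)=e^{-\sum|x_i|}$ and $g=f\mathbf 1_{\{x_1\le R\}}$. Then $\|f-g\|_1=\frac12e^{-R}\|f\|_1$ and $b(f)=s(f)=0$. Direct integration gives
$$|b(g)|=\frac{(R+1)e^{-R}}{2-e^{-R}},$$
which completes (v).

The integral defining $s(g)$ factors over the coordinates. The first coordinate $z$ of $s(g)$ minimizes
$$\int_{-1}^1e^{zy}dy+\frac{e^z}{R-z}\qquad(z<R).$$
By Section 3, $z=O(1/R)$. The critical point equation then reads $\frac23z+\frac1R=O(R^{-2})$. So $|s(g)|\ge c/R$, which completes (iv).

### 6.2. The floating function

From now on, $u_0,\dots,u_n$ are the unit vertices of a regular simplex $\Delta$ centred at $0$. They satisfy
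$$\langle u_i,u_k\rangle=-\tfrac1n\ \ (i\ne k),\qquad\sum u_i=0,\qquad\sum u_i\otimes u_i=\tfrac{n+1}nI .$$

Let $\psi$ be the gauge of $\Delta$. Its epigraph is the cone $X=\{\sum y_i(u_i,1):y_i\ge0\}$, and we use the $y_i$ as coordinates. The height is $\sum y_i$.

The caps of $X$ with finite positive volume are the simplices $\{\sum y_i/a_i\le1\}$ with $a_i>0$. By the AM–GM inequality, the smallest cap containing an interior point $p$ has $a_i=(n+1)y_i$. Thus $D_X(p)=c_ny_0\cdots y_n$.

Let $f=e^{-\psi}$ and $g=f\mathbf 1_{\{\langle x,u_0\rangle\le R\}}$, and let $Y$ be the epigraph of $-\log g$. Since $\langle x,u_0\rangle\le y_0$ on $X$, we have $\|f-g\|_1\le e^{-R}\|f\|_1$. Put $v=\delta\|f\|_1$ and $v'=\delta\|g\|_1\ge(1-e^{-R})v$.

Let $\xi=(2R)^{-n-1}$, and let $A$ be the set of points $p\in X$ with
$$R+1\le(n+1)y_0\le R+2,\qquad y_2,\dots,y_n\in[\tfrac12,1],\qquad v\le D_X(p)\le(1+\xi)v .$$
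Given the other coordinates, $y_1$ ranges over an interval of length at least $c\xi/R$. This interval lies in $(0,1]$ for large $R$. Hence
$$\mu(A)\ge cR^{-n-2}e^{-R/(n+1)} .$$

Let $p\in A$. On the minimal cap of $p$, the function $\langle x,u_0\rangle$ oscillates by at most $R+4\le 2R$, and it is at least $R+1$ at one vertex. The homothetic copy of the cap at that vertex, with ratio $1/(2R)$, therefore lies in $\{\langle x,u_0\rangle\ge R\}$. So for large $R$,
$$D_Y(p)\le(1-\xi)D_X(p)\le(1-\xi^2)v<v' .$$
By (5), $A\subset X_v\setminus Y_{v'}$. Taking $\varepsilon=e^{-R}$ completes (i).

### 6.3. The John function

For $n\ge2$, let $Q=(n\,u_0\otimes u_0-I)/(n-1)$. Then
$$\langle Qu_i,u_i\rangle=\langle u_0,u_i\rangle\qquad(0\le i\le n).\tag{9}$$
Let $\tau>0$ be small, and let $r,r'$ range over $\{0,\tau\}$. Define
$$\Phi_rx=x+r(Qx-u_0),\qquad K=\operatorname{conv}(B\cup\Phi_\tau B),\qquad N(y)=\max_i\langle y,u_i\rangle,$$
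$$f_r(x)=\mathbf 1_K(x)\exp\big(-n\,(N(\Phi_r^{-1}x)-1)_+\big).$$

*Claim 1: $Jf_r=\mathbf 1_{\Phi_rB}$.* We have $\mathbf 1_B\le f_r\circ\Phi_r\le e^{n-nN}$. So every J-feasible triple for $f_r\circ\Phi_r$ satisfies $n\langle a+Tu_i,u_i\rangle-n\le t$ for all $i$. Averaging over $i$ gives
$$t\ge\operatorname{tr}T-n\ge\log\det T .$$
Thus the feasible triple $(I,0,0)$ is optimal.

*Claim 2: $\|f_r-\mathbf 1_K\|_1\le C\tau^{n+3}$.* For $x\in B$ put
$$y=\Phi_r^{-1}\Phi_{r'}x=x+(r'-r)(Qx-u_0)+O(\tau^2).$$
By (9), $\langle Qx-u_0,u_i\rangle=\langle Q(x-u_i),u_i\rangle$. Therefore
$$\langle y,u_i\rangle\le1-\tfrac12|x-u_i|^2+C\tau|x-u_i|+C\tau^2 .$$
Since $|y-u_i|^2\le2|x-u_i|^2+C\tau^2$, it follows that
$$\langle y,u_i\rangle+\tfrac18|y-u_i|^2\le1+C\tau^2 .$$
The left side is convex in $y$, so this holds on all of $\Phi_r^{-1}K$.

Thus each cap $\Phi_r^{-1}K\cap\{\langle y,u_i\rangle>1\}$ has depth $O(\tau^2)$ and diameter $O(\tau)$, hence volume $O(\tau^{n+1})$. The function $(N-1)_+$ is $O(\tau^2)$ on these caps and vanishes elsewhere in $\Phi_r^{-1}K$. This proves the claim.

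We conclude that $\|f_0-f_\tau\|_1\le C\tau^{n+3}$, whereas $|j(f_0)-j(f_\tau)|=\tau$. Both ellipsoids lie in $2B$, so
$$2\|Jf_0-Jf_\tau\|_1\ge\Big|\int x\,(Jf_0-Jf_\tau)\,dx\Big|=\tau|\Phi_\tau B|\ge c\tau .$$
This completes (ii).

### 6.4. The Löwner function

We construct two functions whose epigraphs agree up to height $c/\tau^2$, but whose Löwner functions differ by $c\tau$. Again $r,r'$ range over $\{0,\tau\}$.

**Two ellipsoids.** By (9), the quadric $\langle(I+rQ)x,x\rangle-r\langle u_0,x\rangle=1$ passes through every $u_i$. It can be written as $|T_r(x-x_r)|=1$, where $T_r$ is positive definite and
$$x_r=\frac{r\,u_0}{2(1+r)},\qquad T_r^2=\frac{I+rQ}{1+r^2/(4+4r)} .$$

Let $y_i^r=T_r(u_i-x_r)$, which are unit vectors. Let $c_i^r>0$ be the barycentric coordinates of $x_r$ in $\Delta$. Then $\sum_i c_i^r=1$ and $\sum_i c_i^ry_i^r=0$. The matrix
$$H_r=I-\sum_ic_i^r\,y_i^r\otimes y_i^r=(1-\tfrac1n)I+O(r)$$
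is positive definite and has trace $n-1$.

Choose an orthonormal basis $e_1,\dots,e_n$ with $\langle e_k,u_0\rangle=n^{-1/2}$ for all $k$. Then $\langle Qe_k,e_k\rangle=0$. Since $\langle Qu_i,u_i\rangle\ne0$, no $u_i$ equals $\pm e_k$. Put
$$m_k^r=H_r^{1/2}e_k,\qquad w_k^r=T_r^{-1}m_k^r/|m_k^r|=e_k+O(r).$$
We have $|T_rw_k^r|=1$ and $\langle Qw_k^r,w_k^r\rangle=O(\tau)$. It follows that
$$|T_rw_k^{r'}|^2=1+O(\tau^2),\qquad|\langle y_i^r,T_rw_k^{r'}\rangle|\le1-c .$$
Put $R=c'/\tau^2$ with $c'$ small enough. For $0\le z\le R$ we then have
$$|y_i^r\pm zT_rw_k^{r'}|^2\le1+2(1-c)z+(1+C\tau^2)z^2\le(1+z)^2.\tag{10}$$

**Two functions.** Let $P_r=\operatorname{conv}\{\pm w_k^r:1\le k\le n\}$ and $P=\operatorname{conv}(P_0\cup P_\tau)$. Define $f_r=e^{-\psi_r}$ by the Minkowski sum
$$\operatorname{epi}\psi_r=(\Delta\times\{0\})+\{(x,z):0\le z\le R,\ x\in zP\}+\{(x,z):z\ge0,\ x\in zP_r\}.$$
This is a convex polyhedron that contains its upward translates, so it is an epigraph.

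Its slice at height $z$ lies in $C(1+z)B$. For $z\le R$ the slice is $\Delta+zP$, which does not depend on $r$. Hence
$$\|f_0-f_\tau\|_1\le Ce^{-R/2}=Ce^{-c'/(2\tau^2)}.\tag{11}$$

*Claim: $Lf_r(x)=e^{1-|T_r(x-x_r)|}$.* By (10), convexity and $T_rP_r\subset B$, we have $|T_r(x-x_r)|\le1+z$ on $\operatorname{epi}\psi_r$. So in the coordinates $y=T_r(x-x_r)$, the triple $(I,0,1)$ is L-feasible. Its cost is $1$.

Let $(T,a,t)$ be any L-feasible triple in these coordinates, and drop the superscript $r$. The epigraph contains the points $(y_i+zm_k/|m_k|,\,z)$ for all $z\ge0$. Taking $z=0$ gives $|Ty_i-a|\le t$. Letting $z\to\infty$ gives $|Tm_k|\le|m_k|$.

Since $I=\sum c_i\,y_i\otimes y_i+\sum m_k\otimes m_k$ and $\sum c_iy_i=0$,
$$\operatorname{tr}T=\sum_ic_i\langle Ty_i-a,y_i\rangle+\sum_k\langle Tm_k,m_k\rangle\le t+n-1 .$$
Thus $t-\log\det T\ge t-(\operatorname{tr}T-n)\ge1$. This proves the claim.

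In particular, $|l(f_0)-l(f_\tau)|=|x_\tau|\ge\tau/4$. For $x\ne0$ we also have
$$\lim_{\tau\to0}\frac{Lf_\tau(x)-Lf_0(x)}\tau=-e^{1-|x|}\,\frac{\langle Qx,x\rangle-\langle u_0,x\rangle}{2|x|}.$$
This limit is nonzero on a set of positive measure. By Fatou's lemma, $\|Lf_0-Lf_\tau\|_1\ge c\tau$ for small $\tau$.

By (11) we may take $\tau=c/\sqrt{\log(1/\varepsilon)}$. This completes (iii), and with it the proof of the theorem. ∎
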